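\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rcal}{\mathcal R}
\newcommand{\eR}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the contractibility of\\ random Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller and Stehl\'ik proved that the Vietoris--Rips complex $\Rcal(n,r)$ on $n$ random points of a convex body
in $\eR^d$ is a.a.s.~contractible once $r \geq c(\ln n/n)^{1/d}$. They also proved that it recovers the homotopy type
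of a compact, smooth $d$-manifold with boundary if, in addition, $r$ is below a constant.
We derive both theorems from one elementary lemma. View each point of the complex as a probability distribution on the sample.
Then any continuous self-map that sends every distribution to one supported near its mean is homotopic to the identity.
The homotopy consists of two straight line segments, and no nerve theorem, collapses or Morse theory are needed.
\end{abstract}

\section{Introduction}

The Vietoris--Rips complex is a standard tool for inferring the shape of a set from a finite sample, so one would like to know
at which scales it gives the right answer when the sample is random.
The purpose of this note is to give a short and direct proof of two theorems of M\"uller and Stehl\'ik~\cite{MS} on this problem.

Let $K \subseteq \eR^d$ be a convex body (compact, convex and with an interior point), or else a compact, smooth $d$-manifold with boundary.
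Let $X_1,\dots,X_n$ be independent points drawn from a probability measure $\nu$ on $K$ that has a density $f$ with $\inf_K f>0$.
The simplices of the random Vietoris--Rips complex $\Rcal(n,r)$ are the sets of sample points of Euclidean diameter at most $r$.
We write {\em a.a.s.}~for ``with probability tending to one as $n\to\infty$''.

\begin{theorem}[\cite{MS}]\label{thm:contract}
For a convex body $K$ one can choose $c=c(K,\nu)$ so that, a.a.s., $\Rcal(n,r)$ is contractible for every
$r \geq c \left(\frac{\ln n}{n}\right)^{1/d}$.
\end{theorem}

This settled a problem posed by Kahle~\cite{Kahle}. The second theorem trades convexity for smoothness.

\begin{theorem}[\cite{MS}]\label{thm:smooth}
For a compact, smooth $d$-manifold with boundary $K\subseteq\eR^d$ one can choose $c_1=c_1(K,\nu)$ and $c_2=c_2(K)>0$ so that, a.a.s.,
$\Rcal(n,r)$ is homotopy equivalent to $K$ for every $r$ with $c_1 \left(\frac{\ln n}{n}\right)^{1/d} \leq r \leq c_2$.
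\end{theorem}

Here is the idea for convex $K$. A point of the complex is a probability distribution on the sample, and taking its mean maps the complex to $K$.
A partition of unity maps $K$ back to the complex. We must join each distribution, continuously, to its image under this round trip,
which is supported very close to the mean.
If the variance is large, then the whole support of the distribution lies within $0.9r$ of the mean, and we can move in a straight line.
If the variance is small, then some of the mass lies within $r/2$ of the mean; we discard the rest and then move in a straight line.
Lemma~\ref{lem:key} combines the two cases in one formula.
The only outside result we invoke is the tubular neighbourhood theorem, and it is needed only for Theorem~\ref{thm:smooth}.

\paragraph{Related work.}
The proof in~\cite{MS} constructs a cover of $K$ all of whose nonempty intersections contain large balls, dismantles the complex
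on each intersection one vertex at a time, and applies two versions of the nerve theorem.

Randomness serves only to make the sample dense, so deterministic reconstruction theorems, which go back to
Hausmann~\cite{Hausmann} and Latschev~\cite{Latschev}, offer other routes.
Attali, Lieutier and Salinas~\cite{ALS13} collapse the Vietoris--Rips complex to a \v{C}ech complex, and
Kim, Shin, Chazal, Rinaldo and Wasserman~\cite{KSCRW} interleave it with \v{C}ech complexes. Both papers allow more general sets $K$
than we do, and both rest on the nerve theorem. Majhi~\cite{Majhi} treats closed manifolds using barycentric subdivision and the theorems of
Jung, Hausmann and Whitehead. For dense samples of convex sets, collapsibility is proved in~\cite{ALS19} by a sweeping argument.

The shortest earlier routes to Theorem~\ref{thm:contract} that we know are those of Zaremsky~\cite[Example 4.7]{Zaremsky} and of
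Wang and Zhou~\cite{WZ}. Their results concern dense subsets of the whole space, but the arguments adapt to convex bodies.
Zaremsky filters the barycentric subdivision by diameter and analyses descending links in Bestvina--Brady Morse theory.
Wang and Zhou embed the space in $\ell_\infty$ and combine hyperconvexity, Jung's inequality and two applications of the nerve theorem.
Both tolerate a sample that is sparser than ours by a constant factor, and neither gives Theorem~\ref{thm:smooth} without further work.
The argument below needs no auxiliary complex, filtration or induction, and it serves for both theorems.

In method we are closest to the work on metric thickenings by Adamaszek, Adams and Frick~\cite{AAF} and by Adams and Mirth~\cite{AM}, from which we
take the use of the mean and of straight-line homotopies. Section~\ref{sec:thick} says what else is borrowed and what has to be added for a finite sample.

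\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $B(x,s)$ is the open Euclidean ball with centre $x$ and radius $s$, and $t_+ := \max(t,0)$.
The symbol $\simeq$ between two maps means that they are homotopic.

Fix $x_1,\dots,x_n \in \eR^d$ and $r>0$. A probability vector $p=(p_1,\dots,p_n)$ has {\em support}, {\em mean} and {\em variance}
\[ S(p) := \{ x_i : p_i>0 \}, \qquad m(p) := \sum_i p_i x_i, \qquad V(p) := \sum_i p_i \norm{x_i-m(p)}^2 . \]
The standard geometric realization of the Vietoris--Rips complex of $x_1,\dots,x_n$ at scale $r$ is
\[ R := \{ p \in \eR^n : p \text{ is a probability vector and } \diam S(p) \leq r \}. \]
If $p,q\in R$ and $S(p)\cup S(q)$ has diameter at most $r$, then the segment from $p$ to $q$ lies in $R$, and we call $p$ and $q$ {\em compatible}.
Two continuous maps $R\to R$ whose values are compatible at every point are homotopic, by the straight-line homotopy.

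Expanding the squares around $m(p)$ gives the familiar identity
\begin{equation}\label{eq:var}
\sum_i p_i \norm{x_i-z}^2 = \norm{z-m(p)}^2 + V(p) \qquad \text{for all } z\in\eR^d.
\end{equation}
If $p \in R$ and $z\in S(p)$ then the left-hand side is at most $r^2$. Therefore
\begin{equation}\label{eq:tradeoff}
\norm{z-m(p)}^2 + V(p) \leq r^2 \qquad \text{for all } p\in R \text{ and } z\in S(p).
\end{equation}

The points $x_1,\dots,x_n$ are {\em $\eps$-dense} in $K$ if the balls $B(x_i,\eps)$ cover $K$.
If this holds with $\eps\leq r/2$, then the formula
\begin{equation}\label{eq:g}
g_i(y) := \frac{(\eps-\norm{x_i-y})_+}{\sum_j (\eps-\norm{x_j-y})_+}
\end{equation}
defines a continuous map $g : K\to R$ with $S(g(y)) \subseteq B(y,\eps)$ for all $y \in K$.

\section{Proofs}

\subsection{The proof of Theorem~\ref{thm:contract}}

Both theorems rest on the next lemma, which holds for arbitrary points $x_1,\dots,x_n$.

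\begin{lemma}\label{lem:key}
Let $\varphi : R\to R$ be continuous, and suppose that $S(\varphi(p)) \subseteq B(m(p),r/10)$ for all $p\in R$. Then $\varphi\simeq\id_R$.
\end{lemma}

\begin{proof}
For $p\in R$ consider the nonnegative weights
\[ w_i(p) := p_i \cdot \left(\frac r2-\norm{x_i-m(p)}\right)_+ + \; \varphi_i(p) \cdot \left(V(p)-\frac{r^2}{5}\right)_+ . \]
They are not all zero: if the first summand vanishes for every $i$, then $V(p)\geq r^2/4$, so the second is positive for some $i$.
Hence $h(p) := w(p)/\sum_i w_i(p)$ is a probability vector that depends continuously on $p$.

Both $S(h(p))$ and $S(\varphi(p))$ lie in $B(m(p),r/2)$. So $h(p)$ belongs to $R$ and is compatible with $\varphi(p)$, and thus $h\simeq\varphi$.

To get $h\simeq\id_R$ we check that $h(p)$ is also compatible with $p$.
If $V(p)\leq r^2/5$, this holds because $S(h(p))\subseteq S(p)$.
If $V(p)>r^2/5$, then~\eqref{eq:tradeoff} gives $S(p)\subseteq B(m(p),9r/10)$, as $4/5<(9/10)^2$.
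Every point of $S(p)$ is then within $9r/10+r/10=r$ of every point of $S(\varphi(p))$.
So $S(p)\cup S(\varphi(p))$ has diameter at most $r$, and this set contains $S(h(p))$.
\end{proof}

We also need to know that the random sample is dense. This is the usual packing argument (compare~\cite{MS,NSW}),
stated so that it applies to both kinds of $K$.

\begin{lemma}\label{lem:cover}
Suppose that, for some $a>0$, each point of $K$ lies in a convex body $C\subseteq K$ of volume at least $a$.
Then there is a $\gamma=\gamma(K,\nu)$ such that, a.a.s., the points $X_1,\dots,X_n$ are $\gamma\left(\frac{\ln n}{n}\right)^{1/d}$-dense in $K$.
\end{lemma}

\begin{proof}
Put $D:=\diam K$, $\kappa := aD^{-d}\inf_K f$ and $s:=\left(\frac{\ln n}{\kappa n}\right)^{1/d}$, with $n$ so large that $0<s\leq D$.
Given $x\in K$, take a convex body $C\ni x$ as in the hypothesis. Its scaled copy $x+\frac sD(C-x)$ lies in $K$, is within distance $s$ of $x$,
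and has volume at least $a(s/D)^d$. Hence
\[ \nu(B(x,s)) \geq \kappa s^d = \frac{\ln n}{n} \qquad\text{for all } x\in K. \]
In particular, a family of disjoint balls $B(x,s)$ with centres in $K$ has at most $n/\ln n$ members. Fix a maximal such family.
The probability that one of its balls contains no sample point is at most
\[ \frac{n}{\ln n}\left(1-\frac{\ln n}{n}\right)^n \leq \frac{1}{\ln n}. \]
By maximality, each point of $K$ is at distance less than $2s$ from one of the centres.
So the sample is a.a.s.~$3s$-dense, and we can take $\gamma:=3\kappa^{-1/d}$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:contract}}
Lemma~\ref{lem:cover} applies with $C=K$; let $c:=10\gamma$.
A.a.s., the points $x_i:=X_i$ lie in $K$ and are $(r/10)$-dense in $K$ for every $r\geq c(\ln n/n)^{1/d}$.
Fix such a sample and such an $r$, and let $g:K\to R$ be given by~\eqref{eq:g} with $\eps=r/10$.

Since $K$ is convex, $m$ maps $R$ into $K$. Lemma~\ref{lem:key} gives $\id_R\simeq g\circ m$, and
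\[ (p,t)\mapsto g\big((1-t)\,m(p)+t\,x_1\big) \]
is a homotopy from $g\circ m$ to a constant map. So $R$ is contractible.
\end{proofof}

\subsection{The proof of Theorem~\ref{thm:smooth}}

Without convexity the mean may fall outside $K$, so we project it back. For this we use some standard properties of a smooth boundary.

\begin{lemma}\label{lem:balls}
For a compact, smooth $d$-manifold with boundary $K\subseteq\eR^d$ there is a $\tau=\tau(K)>0$ such that the following hold, where
$U:=\{y \in \eR^d : \dist(y,K)<\tau\}$.
\begin{enumerate}
\item\label{itm:inner} Each point of $K$ lies in a closed ball of radius $\tau$ contained in $K$.
\item\label{itm:proj} Each $y\in U$ has a unique nearest point $\pi(y)$ in $K$, and $\pi:U\to K$ is continuous.
\item\label{itm:outer} For each $y\in U\setminus K$ there is a ball $B(z,\tau)$ disjoint from $K$ with $\norm{z-y}=\tau-\dist(y,K)$.
\end{enumerate}
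\end{lemma}

We deduce the theorem first and verify these properties afterwards.

\begin{proofof}{Theorem~\ref{thm:smooth} assuming Lemma~\ref{lem:balls}}
Lemma~\ref{lem:cover} applies by item~\ref{itm:inner}; let $c_1:=20\gamma$ and $c_2:=\tau/20$.
A.a.s., the points $x_i:=X_i$ lie in $K$ and are $(r/20)$-dense in $K$ for every $r$ in the stated range.
Fix such a sample and such an $r$, and let $g:K\to R$ be given by~\eqref{eq:g} with $\eps=r/20$.

Let $p\in R$ and $\delta:=\dist(m(p),K)$. By~\eqref{eq:tradeoff} we have $\delta\leq r<\tau$ and $V(p)\leq r^2$.
If $\delta>0$, take the point $z$ that item~\ref{itm:outer} provides for $y=m(p)$. No $x_i$ lies in $B(z,\tau)$, so~\eqref{eq:var} yields
\[ \tau^2 \leq \sum_i p_i\norm{x_i-z}^2 = (\tau-\delta)^2+V(p) \leq \tau(\tau-\delta)+r^2. \]
Thus $\delta\leq r^2/\tau\leq r/20$ in all cases. The continuous map $F:=\pi\circ m : R\to K$ therefore satisfies
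\[ S(g(F(p))) \subseteq B(F(p),r/20) \subseteq B(m(p),r/10), \]
and Lemma~\ref{lem:key} gives $g\circ F\simeq\id_R$.

In the other direction, for $y\in K$ the mean $m(g(y))$ lies in the convex set $B(y,r/20)\subseteq U$. Hence
\[ (y,t)\mapsto \pi\big((1-t)\,y+t\,m(g(y))\big) \]
is a homotopy from $\id_K$ to $F\circ g$. So $F$ is a homotopy equivalence.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:balls}}
The boundary $M$ of $K$ is a compact, smooth hypersurface. Let $u(x)$ be its outward unit normal at $x$.
By the tubular neighbourhood theorem (\cite{Lee}, Theorem 6.24) and compactness, there is a $\tau>0$ for which
$(x,t)\mapsto x+tu(x)$ is injective on $M\times[-\tau,\tau]$.
If $x$ is a point of $M$ nearest to a given $y\in\eR^d$, then $y-x$ is normal to $M$ at $x$, so that
\begin{equation}\label{eq:normal}
y=x+tu(x) \quad\text{with}\quad |t|=\dist(y,M).
\end{equation}
For any $x\in M$, the points $x\pm\tau u(x)$ are at distance at most $\tau$ from $M$, and hence, by~\eqref{eq:normal} and injectivity,
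at distance exactly $\tau$. So the balls $B_x^{\pm}:=B(x\pm\tau u(x),\tau)$ miss $M$. Being connected, each of them is contained in $K$ or disjoint from it.
As $u(x)$ points outwards, $B_x^-\subseteq K$ and $B_x^+\cap K=\emptyset$.

Let $y\in K$. If $\dist(y,M)\geq\tau$ then $B(y,\tau)\subseteq K$. Otherwise~\eqref{eq:normal} holds with $-\tau<t\leq 0$,
and $y$ lies in the closure of $B_x^-$. Since $K$ is closed, item~\ref{itm:inner} follows.

Now let $y\in U\setminus K$. Any point $x$ of $K$ nearest to $y$ lies on $M$, so~\eqref{eq:normal} holds with $t=\dist(y,K)$.
By injectivity $x$ is unique, and $B_x^+$ is the ball required in item~\ref{itm:outer}.
Finally, if $y_k\to y$ in $U$, then every limit point of the sequence $\pi(y_k)$ is a point of $K$ nearest to $y$, and so equals $\pi(y)$.
As $K$ is compact, $\pi$ is continuous, which completes item~\ref{itm:proj}.
\end{proofof}

\section{Discussion}

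\subsection{A connection with metric thickenings}\label{sec:thick}

The Vietoris--Rips metric thickening of $K$, introduced in~\cite{AAF}, consists of {\em all} finitely supported probability measures on $K$
whose support has diameter at most $r$. Adams and Mirth~\cite{AM} showed that, for small $r$, it deformation retracts onto $K$:
each measure $p$ moves in a straight line to the point mass at $\pi(m(p))$. Our map $F$ is theirs, and the use of an empty tangent ball
follows them and Niyogi, Smale and Weinberger~\cite{NSW}.

For a finite sample that point mass is not available, and rounding it to nearby sample points breaks the argument.
For instance, suppose that $\norm{x_1-x_2}=r$ and that $p$ has almost all of its mass at $x_1$ and the rest at $x_2$.
Then $g(m(p))$ may give weight to a point just beyond $x_1$, at distance more than $r$ from $x_2$, and the segment from $p$ to $g(m(p))$ leaves $R$.
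Lemma~\ref{lem:key} exploits the fact that such a failure requires small variance, in which case the distant mass can be removed beforehand.

Concentrating a measure by multiplying it with a bump function is the ``pumping'' of Adams, Frick and Virk~\cite{AFV}, and the
identity~\eqref{eq:var} was applied to thickenings by Adams, M\'emoli, Moy and Wang~\cite[Section 6]{AMMW}.
What we have not seen elsewhere is the use of the variance to switch between pumping and rounding, and the resulting Lemma~\ref{lem:key}.

\subsection{Suggestions for further work}

Our constants were chosen to keep the arithmetic easy. M\"uller and Stehl\'ik~\cite{MS} conjecture that, for the uniform distribution on a
smoothly bounded convex body, contractibility has a sharp threshold at a constant multiple of $(\ln n/n)^{1/d}$.
We make no progress on this, and a proof would presumably have to use more about the sample than its density.

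The Euclidean structure enters Lemma~\ref{lem:key} only through~\eqref{eq:tradeoff}. The method of Wang and Zhou~\cite{WZ} works in every
finite-dimensional normed space, and one may ask whether an equally explicit homotopy exists in that generality.

\end{document}
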